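\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{exam}{Example}
\newcommand{\bsq}{\hfill\rule{.8ex}{.9ex}}
\newcommand{\sA}{{\cal A}}
\newcommand{\sB}{{\cal B}}
\newcommand{\sE}{{\cal E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\Large\bf The Boustrophedon Transform in Every Dimension}\\[\baselineskip]
Claude. Autonomous unpublished manuscript\\[1.5\baselineskip]
{\bf ABSTRACT}
\end{center}

The boustrophedon transform multiplies an exponential generating function by $\sec x+\tan x$. We find the multiplier for the $k$-dimensional boustrophedon, and all its poles. This gives exact and asymptotic formulas for the volumes of the polytopes $y_i\ge0$, $y_{i+1}+\cdots+y_{i+k}\le1$ of Kirillov and Stanley. For $k\ge3$ the multiplier is not a quotient of convergent D-finite series.

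\section{Introduction}

Let $k\ge2$, and let $a_0,a_1,\ldots$ be a sequence. Define numbers $T(i_1,\ldots,i_k)$, indexed by nonnegative integers, by
\begin{equation}\label{rec}
\begin{aligned}
T(i_1,\ldots,i_{k-1},0)&=a_{i_1+\cdots+i_{k-1}},\\
T(i_1,\ldots,i_{k-1},i_k+1)&=T(i_1+1,i_2,\ldots,i_k)+T(i_2,\ldots,i_k,i_1).
\end{aligned}
\end{equation}
The entries with $i_1+\cdots+i_k=n$ form a simplex. It is obtained by rotating the previous simplex and taking partial sums along its rows, each sum starting from $a_n$. For $k=3$ and the input $1,0,0,\ldots$, levels $3$, $4$ and $5$ are
\[
\begin{array}{cccc}0\\0&0\\0&1&1\\0&1&1&\mathbf1\end{array}\qquad\quad
\begin{array}{ccccc}0\\0&0\\0&1&1\\0&1&2&2\\0&1&2&2&\mathbf2\end{array}\qquad\quad
\begin{array}{cccccc}0\\0&0\\0&1&1\\0&2&3&3\\0&2&4&5&5\\0&2&4&5&5&\mathbf5\end{array}
\]
We call the sequence of corner entries $b_n=T(0,\ldots,0,n)$ the \emph{$k$-dimensional boustrophedon transform} of $(a_n)$. The case $k=2$ is the transform of Millar, Sloane and Young \cite{MSY}. Their main theorem says that it multiplies the exponential generating function (e.g.f.) by $\sec x+\tan x$.

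With the input $1,0,0,\ldots$, the array \eqref{rec} is, up to indexing, the multidimensional boustrophedon of Ayyer, Josuat-Verg\`es and Ramassamy \cite{AJR}, which grew out of \cite{Ram}. (For other extensions see \cite{EHa,FH}.) Following \cite{GHMY} we call its output the \emph{$k$-Euler numbers} $E^{(k)}_n$. They equal $n!\,V_n$, where $V_n$ is the volume of the polytope
\begin{equation}\label{poly}
\{y\in\RR_{\ge0}^n:\ \mbox{any $k$ or fewer consecutive coordinates have sum at most }1\}.
\end{equation}
Their e.g.f.\ is therefore $\sE_k(x)=\sum_{n\ge0}V_nx^n$.

The problem of finding $V_n$ was raised by Kirillov for $k=3$ (sequence A096402 in \cite{OEIS}), and Stanley \cite[Exercise 4.56(d)]{EC1} asked for a formula for every $k$. It is known that $E_n^{(k)}$ counts certain cyclic orders \cite{AJR} and is the normalized volume of a flow polytope \cite{GHMY}; the latter paper asks about the generating function. However, the only explicit evaluations we have seen are for $k=2$ and for $n\le2k$, where Catalan numbers occur. Even the growth rate for $k=3$ seems not to have been determined.

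We give $\sE_k$ and a finite formula for $E_n^{(k)}$, for all $k$ and $n$, in Theorem~\ref{th1}. Theorems~\ref{th2} and~\ref{th3} give the poles, the asymptotics and the whole spectrum of the recurrence. Theorem~\ref{th4} explains why a formula like $\sec x+\tan x$ exists only when $k=2$.

Several of our tools are borrowed. Transfer operators were applied to the case $k=2$ by Elkies \cite{Elk}, and to related problems in \cite{BR,EHe}. Our determinants are modeled on those of Sch\"utz \cite{Sch} for the exclusion process, and on the versions for a ring due to Priezzhev \cite{Pri} and to Baik and Liu \cite{BL}. The eigenfunctions come from a Bethe ansatz. For the passage from contour integrals to Bethe eigenfunctions in particle systems, see \cite{LS}.

\section{The $k$-dimensional transform}

Throughout, $d=k-1$, $\ep=(-1)^d$, and determinants are indexed by $1\le i,j\le k$. For $v\in\RR$ and $p\in\ZZ$, put $\langle v\rangle_p=v^p/p!$ if $v\ge0$ and $p\ge0$, and $\langle v\rangle_p=0$ otherwise. For $a\in\ZZ$ let
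\[
\varphi_a(t)=\sum_{m\in\ZZ}c^m\,\langle t-m\rangle_{a+dm}.
\]
This is a finite sum, so it is a Laurent polynomial in the parameter $c$.

\begin{theorem}\label{th1}
For every $k\ge2$, the e.g.f.'s of a sequence and of its $k$-dimensional boustrophedon transform satisfy $\sB(x)=\sE_k(x)\sA(x)$, and
\begin{equation}\label{gf}
\sE_k(x)=1+\sum_{r=0}^{k-2}x^{kr+1}\int_0^\infty\det\big(\varphi_{r+j-i}(t)\big)\,dt,\qquad c=(-x)^{d},
\end{equation}
the integrals being taken coefficientwise. For every $n\ge0$,
\begin{equation}\label{fin}
E^{(k)}_{n+1}=\ep^n\,(n+1)!\sum_{\substack{m_1,\ldots,m_k\ge0\\ m_1+\cdots+m_k=n}}\ \int_{-n}^1\det\big(\langle t+m_j\rangle_{n-dm_j+j-i}\big)\,dt .
\end{equation}
\end{theorem}

\paragraph{Proof.}
The product rule is the easy part. Define
\[
(Uf)(y_1,\ldots,y_k)=\int_0^{y_k}f(y_2,\ldots,y_{k-1},\,t,\,y_1+y_k-t)\,dt .
\]

\begin{prop}\label{pr1}
The series $F(y)=\sum T(i_1,\ldots,i_k)\prod_j y_j^{i_j}/i_j!$ is equal to
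\[
\sA(y_1+\cdots+y_k)\sum_{n\ge0}(U^n1)(y).
\]
\end{prop}

\paragraph{Proof.}
By \eqref{rec}, $F=\sA(y_1+\cdots+y_k)$ when $y_k=0$, and
$(\partial_k-\partial_1)F(y)=F(y_2,\ldots,y_k,y_1)$. Integrating along the segment $(y_1+y_k-t,y_2,\ldots,y_{k-1},t)$, $0\le t\le y_k$, gives $F=\sA(y_1+\cdots+y_k)+UF$. Now iterate, noting that $U$ raises degrees by one and commutes with multiplication by $y_1+\cdots+y_k$. \bsq

\medskip
On the simplex $\Delta=\{y\ge0:\sum y_j=1\}$, with coordinates $y_1,\ldots,y_d$, the operator $U$ appends a coordinate $t\ge0$ with $y_1+\cdots+y_d+t\le1$ and then forgets $y_1$. Hence $(U^n1)(0,\ldots,0,1)=V_n$, and $\sB(x)=F(0,\ldots,0,x)=\sE_k(x)\sA(x)$.

To compute $U^n1$ we pass to partial sums. Let
\[
X=\{s\in\RR^k:s_1\le\cdots\le s_k\le s_1+1\},
\]
and write $s+t$ for $(s_1+t,\ldots,s_k+t)$. Putting $y_i=s_{i+1}-s_i$ for $i\le d$ identifies functions on $\Delta$ with translation-invariant functions on $X$. The operator extends to general functions on $X$ by
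\[
(Uf)(s)=\int_{s_k}^{s_1+1}f(s_2,\ldots,s_k,t)\,dt ,
\]
and it commutes with translations. Let $\chi$ be the indicator function of $(0,1)^k$. Then $\int_\RR\chi(s+t)\,dt=s_1+1-s_k=(U1)(s)$, and so
\begin{equation}\label{avg}
(U^{n+1}1)(s)=\int_\RR(U^n\chi)(s+t)\,dt .
\end{equation}
For $n\in\ZZ$ put
\[
D_n(s)=\det\big(\varphi_{n+j-i}(s_i)\big),\qquad H_n(s)=\ep^n\,[c^{-n}]\,D_n(s).
\]

\begin{prop}\label{pr2}
At every $s\in X$ with no integer coordinate, $H_n=0$ for $n<0$ and $H_n=U^n\chi$ for $n\ge0$.
\end{prop}

\paragraph{Proof.}
Expanding by columns gives
\begin{equation}\label{cols}
H_n(s)=\ep^n\sum_{m\in\ZZ^k,\ \sum m_j=n}\det\big(\langle s_i+m_j\rangle_{n-dm_j+j-i}\big).
\end{equation}
In each monomial the subscripts add up to $kn-dn=n$. If $n<0$ one of them is negative, so $H_n=0$.

From the definition,
\begin{equation}\label{rules}
\varphi_a'(t)=\varphi_{a-1}(t),\qquad\varphi_{a-d}(t+1)=c\,\varphi_a(t),
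\end{equation}
the first equation holding for $t\notin\ZZ$. The function $\varphi_a$ is continuous, except for a jump of $c^p$ at an integer $p$ with $a+dp=0$.

Let $\mathbf r_1,\ldots,\mathbf r_k$ be the rows of the matrix of $D_n(s)$. By \eqref{rules}, $(UD_{n-1})(s)$ is the determinant with rows
\[
\mathbf r_2,\ \ldots,\ \mathbf r_k,\ c\,\mathbf r_1-\mathbf r_k-J,
\]
where $J_j$ is the jump of $\varphi_{n+j-k}$ in $(s_k,s_1+1)$. Thus
\begin{equation}\label{step}
UD_{n-1}=\ep c\,D_n-\det(\mathbf r_2,\ldots,\mathbf r_k,J).
\end{equation}
Suppose $J\ne0$. Then all the $s_i$ lie in $(p-1,p)$ for some integer $p$, and $J$ has a single nonzero entry $c^p$, in the column $l$ with $n+l-k+dp=0$. Only terms with $m\le p-1$ contribute to $\varphi_{n+j-i}(s_i)$, and the term $m=p-1$ has subscript $j-i+1-l$.

If $l>1$, it follows that $\mathbf r_k=0$. If $l=1$, then $n=d(1-p)$, and the submatrix on rows and columns $2,\ldots,k$ is triangular with diagonal entries $c^{p-1}$. The last determinant in \eqref{step} is then $\ep c^{p+d(p-1)}=\ep c^{p-n}$. This affects the coefficient of $c^{1-n}$ only if $p=1$, that is, only if $n=0$ and $\chi(s)=1$. Taking that coefficient in \eqref{step} gives $H_n=UH_{n-1}+\delta_{n,0}\chi$, and the proposition follows by induction. \bsq

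\medskip
Let $t\notin\ZZ$. If $H_n(t,\ldots,t)\ne0$, then $s_1=\cdots=s_k=t$ extends to a nondecreasing sequence with $s_{i+k}\le s_i+1$, $s_{n+1}>0$ and $s_{n+k}<1$. This forces
\begin{equation}\label{supp}
-\lfloor n/k\rfloor<t<1 .
\end{equation}
For $t<1$ the terms of \eqref{cols} with some $m_j<0$ vanish. So \eqref{avg} at $s=0$ gives \eqref{fin}.

Finally, $D_{r+dq}(s)=c^{-kq}D_r(s+q)$ by \eqref{rules}. For $0\le r<d$ and $c=(-x)^d$ this yields, since $\ep^k=1$,
\begin{equation}\label{pos}
x^{kr}D_r(s)=\sum_{q\ge0}x^{r+dq}H_{r+dq}(s-q).
\end{equation}
At $s=(t,\ldots,t)$ the right side vanishes for $t<0$, by \eqref{supp}. Integrating over $t$ and summing over $r$ proves \eqref{gf}, and with it the theorem. \bsq

\paragraph{Remark.}
Equations \eqref{avg} and \eqref{cols} give $U^n1$ on all of $\Delta$. By Proposition~\ref{pr1} they therefore determine every entry of the array \eqref{rec}.

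\section{The poles of the multiplier}

Call a set $S$ of $k$ distinct complex numbers \emph{balanced} if its sum is $0$ and $z^de^z$ has the same value $c_S$ for all $z\in S$. Put
\[
x_S=\frac{\ep}{c_S}\prod_{z\in S}z,\qquad
\Gamma_S=\prod_{z\in S}\Big(1+\frac dz\Big)\cdot\sum_{z\in S}\frac z{z+d},\qquad
C_S=\frac1{x_S^{d}\,\Gamma_S}\prod_{\substack{z,z'\in S\\ z\ne z'}}\Big(1-\frac z{z'}\Big).
\]
Since $\prod z^d=c_S^k$, we have
\begin{equation}\label{xs}
x_S^d=\ep c_S,\qquad x_S^k=\prod_{z\in S}z .
\end{equation}
Let $W$ be the principal branch of the Lambert function, the inverse of $we^w$ \cite{CGHJK}.

\begin{theorem}\label{th2}
{\rm(a)} The balanced sets correspond bijectively to the $k$-subsets of $\ZZ$ up to translation. Each $\Gamma_S$ is finite and nonzero, and any disc contains $x_S$ for only finitely many $S$.

{\rm(b)} For $n\ge k^2-k+2$ we have the absolutely convergent expansion
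\begin{equation}\label{ser}
\frac{E_n^{(k)}}{n!}=\sum_{S\ \mathrm{balanced}}\frac{C_S}{x_S^{\,n}} .
\end{equation}

{\rm(c)} Exactly one $S$ minimizes $|x_S|$. For this set, $x_S$ is the unique solution $\xi_k>d/e$ of
\begin{equation}\label{xi}
\sum_{m=0}^{d}\re W\Big(-\frac{\xi_k}{d}\,e^{2\pi\ii m/d}\Big)=0,
\end{equation}
and $E_n^{(k)}\sim C_S\,n!\,\xi_k^{-n}$ with exponentially small relative error.

{\rm(d)} As $k\to\infty$, \ $e\,\xi_k=k-1+\frac12(3\pi)^{2/3}k^{1/3}+O(k^{-1/3})$.
\end{theorem}

\paragraph{Proof.}
Put $\rho_*=d\log d-d$. The function $z+d\operatorname{Log}z$ maps $\mathbb C\setminus(-\infty,0]$ conformally onto the plane slit along the two half-lines $\re\lambda\le\rho_*$, $\im\lambda=\pm d\pi$. Its inverse $Z$, a rescaling of Wright's $\omega$ function \cite{CJ}, tends to $-d$ at the tips of the slits. Thus $Z$ is continuous on $\re\lambda\ge\rho_*$, and $Z(\lambda)\sim\lambda$ there as $\lambda\to\infty$.

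For $\re\lambda>\rho_*$ we have $Z'=Z/(Z+d)$. The equation $z^de^z=e^\lambda$ then has no negative root, so its roots are exactly the distinct numbers $Z(\lambda+2\pi\ii m)$, $m\in\ZZ$. Also $\im Z$ has the sign of $\im\lambda$, and $\re(\ii Z')=-d\im Z/|Z+d|^2$. Hence
\begin{equation}\label{mono}
\mbox{for fixed $\re\lambda$, \ $\re Z(\lambda)$ is a strictly decreasing function of $|\im\lambda|$.}
\end{equation}
For a $k$-subset $\mu$ of $\ZZ$ let
\[
\sigma_\mu(\lambda)=\sum_{m\in\mu}Z(\lambda+2\pi\ii m),\qquad M(\lambda)=\max_\mu\re\sigma_\mu(\lambda).
\]
By \eqref{mono}, $M$ is locally a maximum of finitely many functions. So it is continuous on $\re\lambda\ge\rho_*$, and it has period $2\pi\ii$.

\begin{prop}\label{pr3}
If $0<|c|\le e^{\rho_*}$, the sum of any $k$ roots of $z^de^z=c$, counted with multiplicity, has negative real part. Each $\sigma_\mu$ has exactly one zero in $\re\lambda>\rho_*$, and this zero is simple.
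\end{prop}

\paragraph{Proof.}
With $z=dw$ the equation splits into the $d$ equations $we^w=y$, where $y^d=c/d^d$, so that $|y|\le1/e$. The numbers $\tau_n=n^{n-1}e^{-n}/n!$, $n\ge1$, are strictly decreasing and have sum $1$. So the root $W(y)=-\sum\tau_n(-ey)^n$ lies in the closed unit disc. Every other root has $|w|\ge1$, by Rouch\'e's theorem when $|y|<1/e$ and then by Hurwitz's theorem when $|y|=1/e$. Such a root has $\re w=\log|y/w|\le-1$.

The real part of a sum of $d+1$ roots $w$ is therefore at most $\re\sum_yW(y)-1$. For $d\ge2$ we have $|\sum_yW(y)|\le d\sum_{m\ge1}\tau_{dm}<1$. For $d=1$ we have $\re W(y)<1$, since $W(y)\ne1$. This proves the first assertion.

In particular $\re\sigma_\mu<0$ on the line $\re\lambda=\rho_*$, while $\sigma_\mu\sim k\lambda$ at infinity. On the boundary of a large half-disc based on this line, the ratio $\sigma_\mu(\lambda)/(\lambda-\rho_*-1)$ thus avoids $(-\infty,0]$. The argument principle gives the second assertion. \bsq

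\medskip
So a balanced set has $|c_S|>e^{\rho_*}$, and it equals $\{Z(\lambda+2\pi\ii m):m\in\mu\}$, where $\lambda$ is the zero of $\sigma_\mu$. A different choice of the logarithm $\lambda$ of $c_S$ translates $\mu$. We have $-d\notin S$ and $\sum z/(z+d)=\sigma_\mu'(\lambda)\ne0$, so $\Gamma_S$ is finite and nonzero.

If $|c_S|$ is bounded, the real parts of the $z\in S$ are bounded above, and hence below, since their sum is $0$. Then the $|z|$ are bounded, and so is the diameter of $\mu$. This proves (a).

Next we expand $\varphi_a$ over the roots.

\begin{prop}\label{pr4}
If $|c|>e^{\rho_*}$ and $a+dt>0$, then
\[
\varphi_a(t)=\sum_{z^de^z=c}\frac{z^{-a}e^{zt}}{z+d},
\]
and the series converges absolutely.
\end{prop}

\paragraph{Proof.}
Put $\delta=a+dt$. At a root, $|z^{-a}e^{zt}|=|c|^t|z|^{-\delta}$. So the series converges absolutely and uniformly on the circle $|c|=e^\rho$, for each $\rho>\rho_*$. Write $c=e^\lambda$, combine the sum over roots with the integral over a period, and substitute $z=Z(\lambda)$. The Fourier coefficient of $c^m$ becomes
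\[
\frac1{2\pi\ii}\int z^{-p-1}e^{zv}\,dz,\qquad p=a+dm,\quad v=t-m .
\]
The path is the curve $\re z=\rho-d\log|z|$, which runs upward and passes to the right of $0$. Close it by an arc of $|z|=R$, on the left if $v\ge0$ and on the right if $v<0$. On the arc $|e^{zv}|=O(R^{-dv})$, so the integrand is $O(R^{-1-\delta})$. The coefficient is therefore $\langle v\rangle_p$, as required. \bsq

\medskip
For any set $S=\{z_1,\ldots,z_k\}$ of nonzero numbers and any $s,u\in\RR^k$, put
\begin{gather*}
\psi_S(s)=\det\big(z_j^{\,i-1}e^{z_js_i}\big),\qquad
\psi_S^*(u)=\det\big(z_j^{\,1-i}e^{-z_ju_i}\big),\\
G_n(s,u)=\ep^n\,[c^{-n}]\det\big(\varphi_{n-1+j-i}(s_i-u_j)\big).
\end{gather*}
If $S$ is balanced, $\psi_S$ and $\psi_S^*$ are translation-invariant.

\begin{prop}\label{pr5}
Suppose that
\begin{equation}\label{cond}
n-1+j-i+d(s_i-u_j)>0\ \mbox{ for all }i,j,\qquad n+\sum s_i-\sum u_j\le0 .
\end{equation}
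Then
\[
\int_0^\infty G_n(s+t,u)\,dt=\sum_{S\ \mathrm{balanced}}\frac{\psi_S(s)\,\psi_S^*(u)}{\Gamma_S\,x_S^{\,n}} .
\]
On a compact set of such $(s,u)$, the supremum norms of the terms have a finite sum.
\end{prop}

\paragraph{Proof.}
By Proposition~\ref{pr3} we can choose $\rho_1>\rho_*$ such that $M$ is bounded above by a negative constant on $\rho_*\le\re\lambda\le\rho_1$. Let $c=e^\lambda$ and $t\ge0$. Proposition~\ref{pr4} and the Cauchy--Binet formula give
\[
\ep^nc^n\det\big(\varphi_{n-1+j-i}(s_i+t-u_j)\big)=\sum_\mu R_\mu(\lambda)\,e^{t\sigma_\mu(\lambda)},
\]
where, with $S=\{Z(\lambda+2\pi\ii m):m\in\mu\}$,
\[
R_\mu(\lambda)=\ep^nc^n\,\psi_S(s)\,\psi_S^*(u)\prod_{z\in S}\frac{z^{1-n}}{z+d}.
\]
Expand both determinants and use $|e^z|=|c||z|^{-d}$. Each monomial of $R_\mu$ has modulus $|c|^{\,n+\sum s_i-\sum u_j}$ times a product of factors
\[
|z|^{-(n-1+j-i+d(s_i-u_j))}\,|z+d|^{-1},
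\]
one for each $z\in S$. So \eqref{cond} gives constants $K,\delta>0$, uniform on compact sets of $(s,u)$, with
\[
|R_\mu(\lambda)|\le K\prod_{m\in\mu}(1+|\lambda+2\pi\ii m|)^{-1-\delta}\qquad(\re\lambda\ge\rho_1).
\]
We may therefore integrate term by term over $t\ge0$ and over one period of the line $\re\lambda=\rho_1$. Grouping together the translates of each $\mu$, we obtain
\[
\int_0^\infty G_n(s+t,u)\,dt=-\sum_{\mu\bmod\ZZ}\ \frac1{2\pi\ii}\int_{\rho_1-\ii\infty}^{\rho_1+\ii\infty}\frac{R_\mu(\lambda)}{\sigma_\mu(\lambda)}\,d\lambda ,
\]
and this sum converges in the sense stated. Each integrand is $O(|\lambda|^{-2})$ to the right of the line, and its only possible pole there is the simple zero of $\sigma_\mu$. Closing the contour on the right, the term equals $R_\mu/\sigma_\mu'$ at this zero. That value is $\psi_S(s)\psi_S^*(u)/(\Gamma_Sx_S^n)$. \bsq

\medskip
To prove (b), let $N=n-1>kd$ and $u=(1,\ldots,1)$. By \eqref{rules}, $H_N(s)=G_{N+k}(s,u)$. Take $s=(-N/k,\ldots,-N/k)$. Then \eqref{avg} and \eqref{supp} give $V_n=\int_0^\infty G_{N+k}(s+t,u)\,dt$. With $N+k$ in place of $n$, the two expressions in \eqref{cond} equal $N/k+j-i>0$ and $0$. Since $\psi_S(s)\psi_S^*(u)=\prod_{z\ne z'}(1-z/z')$ by Vandermonde's formula, Proposition~\ref{pr5} gives \eqref{ser}.

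For (c), let $\sigma(\rho)=\sum_{m=0}^dZ(\rho+\pi\ii(2m-d))$. This is real, and it equals $M(\rho-d\pi\ii)$ by \eqref{mono}. It is negative at $\rho_*$ and tends to $+\infty$, so it vanishes at some $\rho_0$. By Proposition~\ref{pr3} there is no other zero. The corresponding balanced set, for which $\mu=\{0,\ldots,d\}$, has $c_S=\ep e^{\rho_0}$ and a positive product. Hence $x_S=e^{\rho_0/d}$. Since $Z(\lambda)=dW(e^{\lambda/d}/d)$ for $-d\pi<\im\lambda\le d\pi$, the equation $\sigma(\rho_0)=0$ is \eqref{xi}.

We claim that $M(\lambda)\le\sigma(\re\lambda)$. For $t>1$, Proposition~\ref{pr4} and Cauchy--Binet express $D_0(t,\ldots,t)$ as an absolutely convergent sum $\sum_\mu\gamma_\mu e^{t\sigma_\mu(\lambda)}$, where
\[
\gamma_\mu=\prod_{z\ne z'}(1-z/z')\Big/\prod_z(z+d)\ne0 .
\]
So $|D_0|=O(e^{tM(\lambda)})$ as $t\to\infty$. If $\im\lambda\notin\pi\ZZ$, then \eqref{mono} shows that just one $\mu$ attains the maximum, so this is the exact order of $|D_0|$. But for $t\notin\ZZ$, \eqref{pos} and Proposition~\ref{pr2} show that $D_0$ is a polynomial in $\ep c$ with nonnegative coefficients. Replacing $c$ by $\ep|c|$ therefore does not decrease $|D_0|$. This proves the claim for $\im\lambda\notin\pi\ZZ$, and by continuity for all $\lambda$.

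If $\mu$ is not an interval of integers, it never attains the maximum $M$, again by \eqref{mono}. At the zero $\lambda$ of $\sigma_\mu$ we then have $0<M(\lambda)\le\sigma(\re\lambda)$. Thus $\re\lambda>\rho_0$, that is, $|x_S|>\xi_k$. With (a) and (b) this proves (c).

For (d), let $0<\beta<\pi/2$ and put
\[
\eta=\log(\beta/\sin\beta)+1-\beta\cot\beta,\qquad\rho=\rho_*+d\eta,\qquad w(\theta)=Z(\rho+\ii d\theta)/d .
\]
Then $\beta^2/2\le\eta=\beta^2/2+O(\beta^4)$ and $w(\pm\pi)=-\beta\cot\beta\pm\ii\beta$. Since $w'=\ii w/(1+w)$, we have
\[
\int_{-\pi}^\pi w\,d\theta=\im\big((1+w(\pi))^2\big)=2\beta(1-\beta\cot\beta),\qquad
\int_{-\pi}^\pi|w''|\,d\theta=\int\frac{|dw|}{|1+w|^2}.
\]
Write $1+w=a+\ii b$. From $|w|=e^{\eta-a}$ we get
\[
a^2+b^2=e^{2\eta-2a}+2a-1\ge2\eta\ge\beta^2 .
\]
On $0\le\theta\le\pi$ the function $a$ is monotone, and the same equation shows that $b$ has at most three monotone pieces. So the part of the curve with $|1+w|\le R$ has length $O(R)$. Summing over dyadic $R\ge\beta$ gives $\int|w''|\,d\theta=O(1/\beta)$. The trapezoidal rule with $d$ steps now yields
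\[
\frac{\sigma(\rho)}d=-\beta\cot\beta+\frac d\pi\,\beta(1-\beta\cot\beta)+O\Big(\frac1{d\beta}\Big).
\]
For $\beta$ of order $d^{-1/3}$ this is $d\beta^3/(3\pi)-1+O(d^{-2/3})$. Hence the unique zero of $\sigma$ occurs at $\beta=(3\pi/d)^{1/3}(1+O(d^{-2/3}))$. Substituting in $e\xi_k=de^\eta$ proves (d). \bsq

\medskip
The balanced sets account for the whole spectrum of $U$, and not only for the part seen by the constant function.

\begin{theorem}\label{th3}
The nonzero spectrum of $U$ on $L^2(\Delta)$ consists of the numbers $1/x_S$. The functions $\psi_S$ with $x_S=x$ are eigenfunctions, and they form a basis of the generalized eigenspace of $1/x$. For $n\ge3k^2$ the kernel of $U^n$ is $\sum_S\psi_S(s)\psi_S^*(u)/(\Gamma_Sx_S^n)$.
\end{theorem}

\paragraph{Proof.}
Suppose that column $j$ of $D_n$ is built from its own family $\varphi^j_a$ of smooth functions satisfying \eqref{rules}. Then \eqref{step} holds with $J=0$. The choice $\varphi_a^j(t)=z_j^{-a}e^{z_jt}$ shows that $U\psi_S=\psi_S/x_S$. The $\psi_S$ are linearly independent, because they involve different exponentials.

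Now let $I_1<\cdots<I_k$ be disjoint closed intervals in $(0,1)$. Let $h_j$ be smooth with support in $I_j$, and put $f(s)=\prod h_j(s_j)$. Choose
\[
\varphi_a^j(t)=\sum_{m\in\ZZ}c^m\,h_j^{(-a-dm)}(t-m),
\]
where a derivative of negative order is an iterated integral from $-\infty$. This sum is locally finite. We claim that, on $X$,
\begin{equation}\label{green}
U^nf(s)=\ep^n\,[c^{-n}]\det\big(\varphi^j_{n+j-i}(s_i)\big)\qquad(n\ge0).
\end{equation}

By \eqref{step} it suffices to treat $n=0$. Set $s_{i+k}=s_i+1$ and $I_{j+k}=I_j+1$. A monomial on the right assigns to each row $i$ a column $j$ and an index $m$. Put $\nu(i)=j+km$, and extend $\nu$ to a permutation of $\ZZ$ by $\nu(i+k)=\nu(i)+k$. The indices $m$ have sum $0$, so $\nu(i)-i$ has mean $0$. If the monomial is nonzero, then $s_i\ge\min I_{\nu(i)}$ for all $i$. Moreover $s_i\in I_{\nu(i)}$ whenever $\nu(i)\le i$, since then $j-i+dm\le0$.

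If $\nu$ is not the identity, there is an $i$ with $\nu(i-1)>i-1$ and $\nu(i)\le i$. Then $\nu(i-1)>\nu(i)$, so $s_{i-1}>s_i$, which is impossible on $X$. The identity contributes $f(s)$, and \eqref{green} follows.

We have $\varphi^j_{a+1}(t)=\int\varphi_a(t-v)h_j(v)\,dv$ provided $a+d(t-v)>0$ for all $v\in I_j$, because the terms with $a+dm<0$ then vanish on both sides. Let $n\ge3k^2$, $s\in X\cap[0,1]^k$ and $s'=s-n/k-1$. Then $(s',u)$ satisfies \eqref{cond} for all $u\in[0,1]^k$. Also $U^nf(s'+t)=0$ for $t<0$, as in \eqref{supp}. By \eqref{green} and Proposition~\ref{pr5},
\[
\int_\RR U^nf(s+t)\,dt=\int f(u)\int_0^\infty G_n(s'+t,u)\,dt\,du=\int f(u)\sum_S\frac{\psi_S(s)\psi_S^*(u)}{\Gamma_S\,x_S^{\,n}}\,du .
\]
The left side is $\int f(u)K_n(s,u)\,du$, where $K_n$ is the bounded kernel of $U^n$ on $\Delta$, regarded as translation-invariant in each variable. Since the $I_j$ and $h_j$ are arbitrary, the formula for the kernel follows.

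Let $\Pi_S$ be the operator of rank one with kernel $\psi_S(s)\psi_S^*(u)/\Gamma_S$, and let $n_0=3k^2$. For small $x$,
\[
(1-xU)^{-1}=\sum_{n<n_0}x^nU^n+\sum_S\frac{(x/x_S)^{n_0}}{1-x/x_S}\,\Pi_S .
\]
The right side converges in norm away from the points $x_S$, so by analytic continuation it is the inverse of $1-xU$ there. Its poles are simple, and the range of the residue at $x$ lies in the span of the $\psi_S$ with $x_S=x$. This range is the generalized eigenspace of $1/x$. \bsq

\section{Combinatorial interpretations and examples}

By \cite{AJR}, $E_n^{(k)}$ is the number of ways to seat $0,1,\ldots,n$ at a round table so that any $k+1$ or fewer consecutive numbers occur in clockwise order. Suppose $a_n$ counts structures of some kind on $n$ labels. Then, by Theorem~\ref{th1}, $b_n$ counts the ways to put such a structure on a subset of $\{1,\ldots,n\}$ and to seat the remaining labels, together with $0$, in this manner (``consecutive'' now referring to the seated labels).

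\begin{exam}{\rm
Let $k=2$ and $\varphi(t)=\sum_{0\le m\le t}(-x)^m(t-m)^m/m!$. Comparing \eqref{gf} with \cite{MSY} gives
\[
\sec x+\tan x=1+x\int_0^\infty\big(\varphi(t)^2-\varphi(t-1)\varphi(t+1)\big)\,dt .
\]
Trigonometric evaluations of such integrals are known in the theory of delay equations \cite{KM}. The balanced sets are $\{\pm\ii(m-\frac12)\pi\}$, $m\ge1$, with $x_S=(-1)^{m-1}(m-\frac12)\pi$ and $C_S=2/x_S$. So \eqref{ser} is Euler's series for the secant and tangent numbers.
}\end{exam}

\begin{exam}{\rm
Let $k=3$. The numbers $E_n^{(3)}$, $n\ge0$, are $1,1,1,1,2,5,14,47,182,\ldots$, and the transform of $1,1,1,\ldots$ is $1,2,4,8,17,41,116,384,\ldots$. The dominant balanced set is $\{4\beta\cot\beta,\ -2\beta\cot\beta\pm2\ii\beta\}$, where $\beta\approx1.3602$ is the root in $(0,\pi/2)$ of
\[
2\cos\beta\;e^{3\beta\cot\beta}=1 .
\]
This gives $\xi_3=2\beta e^{-\beta\cot\beta}/\sin\beta\approx2.08007$ and $C_S\approx1.578$. For comparison, the values in \cite{OEIS} give $24E^{(3)}_{23}/E^{(3)}_{24}\approx2.08007$.
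}\end{exam}

\begin{exam}{\bf The circular field.} {\rm
Let $n\ge2k-2$, and read the indices in \eqref{poly} modulo $n$. The resulting polytope has volume
\[
\sum_{S\ \mathrm{balanced}}x_S^{-n}.
\]
Indeed, $U^d$ and $U^{n-d}$ have bounded kernels on $\Delta$, so they are Hilbert--Schmidt. Their product is thus of trace class, and its trace $\iint K_d(y,y')K_{n-d}(y',y)\,dy\,dy'$ is the volume. By Lidskii's theorem \cite{Sim} the trace is the sum of the eigenvalues, and Theorem~\ref{th3} lists these. For $k=2$ this is the formula of Beukers, Calabi and Kolk \cite{BCK}; see also \cite{Elk}.
}\end{exam}

One might hope to simplify \eqref{gf} for every $k$, as happens for $k=2$. A power series is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients. Sums and products of polynomials, exponentials, sines, and Bessel or hypergeometric series are all of this kind, and $\sE_2=(1+\sin x)/\cos x$ is a quotient of two such series.

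\begin{theorem}\label{th4}
$\sE_k$ is a quotient of two convergent D-finite series if and only if $k=2$.
\end{theorem}

\paragraph{Proof.}
Let $k\ge3$. We show that the poles of $\sE_k$ are numerous in infinitely many directions, which is impossible for the zeros of a D-finite function.

By Theorem~\ref{th2}, $\sE_k$ is meromorphic in the plane, and its residue at $x$ is $-x\sum_{x_S=x}C_S$. By \eqref{xs},
\begin{equation}\label{res}
C_S\,x_S^{k^2-1}=\Gamma_S^{-1}\prod_{i<j}\big(-(z_i-z_j)^2\big).
\end{equation}
As $|x_S|\to\infty$ we have $\re\lambda\to\infty$, so $Z'\to1$ uniformly on the vertical line through $\lambda$. Hence $z_i-z_j\sim2\pi\ii(m_i-m_j)$ and $\Gamma_S\to k$, and the argument of \eqref{res} tends to $0$. The residues therefore cannot cancel, and all but finitely many $x_S$ are poles.

Fix $\kappa>0$. For large $N$, put $L=\lfloor\kappa\log N\rfloor$ and take
\[
\mu=\{-N,\ L+1,\ldots,L+k-2,\ N\}.
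\]
Write $x_N$ for the corresponding $x_S$, and $\rho$ for $\log|c_S|$. Since $\sum z=0$, the element of $S$ indexed by $m$ has
\[
\im z=2\pi\big(m-(k-2)L/k\big)+O(1).
\]
In particular all $|z|\ge1$. Also $\re z=\rho-d\log|z|\le\rho$, so $|\re z|\le d\rho$ and $k\rho=d\sum\log|z|$. These relations give first $\rho=O(\log N)$, and then $\rho\sim(2d/k)\log N$. So the two outer elements of $S$ are asymptotic to $\pm2\pi\ii N$, and the others to $(2/k)(d+2\pi\ii\kappa)\log N$. By \eqref{xs},
\begin{equation}\label{fam}
x_N^k\sim4\pi^2N^2\big((2/k)(d+2\pi\ii\kappa)\log N\big)^{k-2}.
\end{equation}
Thus the $x_N$ approach at most $k$ directions, and we can choose $\kappa$ so that these avoid any given finite set. Moreover $|x_N|\to\infty$ and $|x_{N+1}/x_N|\to1$. Hence the number of distinct $x_N$ of modulus at most $R$ is not $O(\log R)$.

Now suppose $g\,\sE_k=f$, with $f$ and $g\ne0$ convergent and D-finite. Both continue analytically to the plane cut along finitely many outward rays, and there $g$ vanishes at every pole of $\sE_k$. We use the Hukuhara--Turrittin theorem \cite[Theorem 19.1]{Was}. It implies that in every sufficiently narrow sector at infinity $g$ is a finite sum $\sum e^{Q}g_Q$. Here the $Q$ are distinct polynomials in some $x^{1/p}$, without constant terms, drawn from a finite list that depends only on the equation. Each $g_Q$ has a nonzero asymptotic expansion that is a finite sum of terms $x^\alpha(\log x)^l$ times power series in $x^{-1/p}$.

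Away from finitely many directions, one $e^Q$ exponentially dominates the others. In a small sector around any remaining direction we therefore have
\[
g(x)=e^{Q}x^\alpha(\log x)^l\Big(\sum_j\gamma_j\,x^{\ii\theta_j}+o(1)\Big),
\]
where the sum is finite and nonempty, the $\theta_j$ are real and distinct, and the $\gamma_j$ are nonzero. Regard the last factor as a function of $\log x$ in a half-strip. Its translates to the right form a normal family, and all their limits at infinity are nonzero exponential sums. By Hurwitz's theorem it has a bounded number of zeros per unit length in a narrower half-strip. So $g$ has only $O(\log R)$ zeros of modulus at most $R$ in a smaller sector. For suitable $\kappa$ this contradicts the count of the $x_N$. \bsq

\paragraph{Remark.}
By \eqref{res} and \eqref{fam}, the sets just used have $|C_S|=|x_S|^{k^2-3k+1+o(1)}$. Hence the terms of \eqref{ser} are unbounded when $n<k^2-3k+1$, and the range of $n$ in Theorem~\ref{th2}(b) is correct to leading order in $k$. We have not determined the exact threshold. Formula \eqref{fin} has no such restriction.

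\end{document}
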